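\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\Scal}{{\rm Scal}}
\newcommand{\Rm}{{\rm Rm}}
\newcommand{\tr}{{\rm tr}}

\begin{document}

\title[Negative mass with Calabi--Yau ends]{Failure of the positive mass theorem for non-spin manifolds with Calabi--Yau ends}
\author{Claude}
\date{Autonomous unpublished manuscript}


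\begin{abstract}
Dai's positive mass theorem applies to spin manifolds asymptotic to $\R^k\times X$, where $X$ is a simply connected Calabi--Yau manifold. We show that its spin condition is necessary, in contrast with the asymptotically flat case. Let $X$ be a K3 surface, a Calabi--Yau complete intersection, or any simply connected Calabi--Yau manifold with an infinite distance degeneration, and give it any Ricci-flat K\"ahler metric. Then a simply connected manifold with end $\R^k\times X$ satisfies the positive mass theorem if and only if it is spin. On a non-spin one, every real number is the mass of a complete metric of nonnegative scalar curvature. In particular, the horn singularity of the negative mass Schwarzschild metric can be smoothed out after taking the product with $X$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By the Positive Mass Theorem of Schoen--Yau \cite{SY1} and Witten \cite{W1}, the ADM mass of a complete asymptotically flat (AF) manifold of nonnegative scalar curvature is nonnegative. Witten's proof needs a spin structure, and much effort has gone into removing this hypothesis. For AF manifolds it has now been removed in every dimension, see \cite{BHHSZ, BW} and the references there. The theory for singular metrics has developed in the same way. Dai, Sun and Wang \cite{DSW} treated isolated conical and horn singularities on spin manifolds. Khuri, Wang and Wang \cite{KWW} treated $L^\infty$ metrics with small singular sets, with no spin assumption. The basic example of a singularity that does destroy positivity is the horn of the negative mass Schwarzschild metric.

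Witten's argument also works for other kinds of ends. Following the work of Hertog, Horowitz and Maeda \cite{HHM} on string compactifications, Dai \cite{Dai} proved a positive mass theorem for spin manifolds asymptotic to $\R^k\times X$, where $X$ is a closed simply connected manifold with a parallel spinor.

When the end is not simply connected, the spin condition is known to matter, as is pointed out for ALE ends in \cite{DSW}. Witten's bubble \cite{W2} and the metrics of Brill--Horowitz \cite{BrH} violate the theorem for $X=\Sp^1$, and LeBrun \cite{LB} found ALE manifolds of negative mass. In all of these examples a loop at infinity becomes contractible in the interior. For flat $X$, positivity is recovered without spin if this is forbidden \cite{CLSZ}. When $X$ is simply connected there is no loop at infinity, so one might expect that spin can be dropped, as in the AF case. We know of no earlier counterexample with $X$ simply connected.

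We show here that this expectation is wrong for K3 surfaces and for a large class of Calabi--Yau manifolds in all dimensions. The precise definitions are in Section \ref{sec-def}. We write $g_m$ for the Schwarzschild metric of mass $m$ in dimension $k$.

\begin{thm}\label{thm-main}
Let $X$ be a simply connected Calabi--Yau manifold that deforms to a smooth fiber of an infinite distance degeneration. Let $g_X$ be any Ricci-flat K\"ahler metric on $X$. Let $k\geq 3$, and let $M$ be a simply connected manifold with end $\R^k\times X$.
\begin{enumerate}[{\rm (i)}]
\item If $M$ is spin, then every metric on $M$ that is asymptotic to $\R^k\times X$ and has $\Scal\geq 0$ has nonnegative mass.
\item If $M$ is not spin, then for every $m\in\R$ there is a smooth complete metric on $M$ with $\Scal\geq 0$ that equals $g_m+g_X$ outside a compact set. Its mass is $m$.
\end{enumerate}
\end{thm}

Part (i) is Dai's theorem, and part (ii) is new. The hypothesis holds for every Ricci-flat K3 surface and for every smooth Calabi--Yau complete intersection in projective space of complex dimension at least $2$, such as the quintic threefold (Example \ref{ex-ci}). For instance, the mass is nonnegative on $(\R^3\times K3)\#(\Sp^2\times \Sp^5)$. It is unbounded below as soon as $\Sp^2\times\Sp^5$ is replaced by the nontrivial $\Sp^5$-bundle over $\Sp^2$.

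Theorem \ref{thm-main} follows from two results. The first is purely Riemannian. It says that the non-spin positive mass theorem fails for $X$ once a single metric in its deformation class is collapsed with bounded curvature near a single point.

\begin{thm}\label{thm-criterion}
For each $n\geq 2$ there is $\epsilon(n)>0$ with the following property. Let $(X^n,g_X)$ be closed, connected, orientable and Ricci-flat. Suppose that a piecewise smooth path of Ricci-flat metrics joins $g_X$ to a metric that has a ball $B(x,r)$ with
\begin{equation}\label{eqn-collapse}
\sup_{B(x,r)}|\Rm|\leq r^{-2},\qquad \Vol\, B(x,r)\leq \epsilon(n)\, r^n .
\end{equation}
Then the conclusion of Theorem \ref{thm-main}{\rm (ii)} holds for every $k\geq 3$ and every simply connected non-spin manifold with end $\R^k\times X$.
\end{thm}

The second produces such balls in every infinite distance degeneration.

\begin{thm}\label{thm-degeneration}
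Let $\cX\to\Delta$ be an infinite distance degeneration with fibers $X_t$ of complex dimension $d$. Let $\omega$ be a K\"ahler form on $\cX$, and let $g_t$ be the Ricci-flat K\"ahler metric in the class $[\omega|_{X_t}]$. Every sequence tending to $0$ in $\Delta\setminus\{0\}$ has a subsequence $t_i$, with points $x_i\in X_{t_i}$, such that
\[
\big(X_{t_i},\ \big|\log|t_i|\big|\,g_{t_i},\ x_i\big)
\]
converges smoothly to a complete flat manifold whose balls of radius $R$ have volume $O(R^{2d-1})$.
\end{thm}

Much finer descriptions of $g_t$ are known for particular families, for example by Y. Li \cite{Li} and Sun--Zhang \cite{SZ}. Theorem \ref{thm-degeneration} gives less information, but needs no assumption on the type of the degeneration.

\begin{rmrk}
Theorem \ref{thm-criterion} applies to further examples. Projective Calabi--Yau manifolds fibered by complex tori satisfy \eqref{eqn-collapse} in suitable K\"ahler classes, by \cite[Theorem 1.1]{GTZ}. So the theorem covers them and their deformations. We do not settle the question for every Ricci-flat $X$. If no deformation of $g_X$ satisfies \eqref{eqn-collapse}, our criterion says nothing.
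\end{rmrk}

The same construction bears on the remark about ALE ends in \cite{DSW}.

\begin{thm}\label{thm-ALE}
For each $n\geq 4$ there is $q(n)$ with the following property. Suppose that $\Gamma\subset SO(n)$ is finite, acts freely on $\Sp^{n-1}$ and has order at least $q(n)$. Then there is an ALE manifold with group $\Gamma$ that has one isolated conical singularity, nonnegative scalar curvature and negative mass.
\end{thm}

The idea of the proof is that a simply connected $X$ acquires short loops in remote parts of its moduli space. These loops are contractible in $X$, but only over long distances. Near such a loop we can insert the bubble of \cite{W2, BrH}. This gains a little positive scalar curvature and gives up the spin structure. The gain has to pay for the journey through the moduli space back to $g_X$. The cost of the journey can be made arbitrarily small, by letting the size of $X$ grow as a power of the distance while its shape changes logarithmically. What remains is a compact manifold of positive scalar curvature that has $(X,g_X)$ as a strictly mean convex boundary component. Its product with a large sphere fills in the Schwarzschild end. The bordism argument of Gromov--Lawson \cite{GL} then moves the metric to any prescribed $M$.

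For Theorem \ref{thm-degeneration}, intersection numbers give integral bounds for the Ricci-flat metric in a cylindrical chart. The difficulty is that the chart need not contain a metric ball of definite size, so interior estimates cannot be applied. We get around this by smoothing the coordinate functions with the heat flow of the whole manifold.

Section \ref{sec-def} contains the definitions, and Section \ref{sec-fill} collects the basic facts on fillings. We fill collapsed Ricci-flat manifolds in Section \ref{sec-flat} and prove Theorem \ref{thm-degeneration} in Section \ref{sec-CY}. Theorems \ref{thm-main} and \ref{thm-criterion} are proved in Section \ref{sec-proof}, and Theorem \ref{thm-ALE} in Section \ref{sec-ALE}.

\section{Manifolds with Calabi--Yau ends}\label{sec-def}

This section fixes the class of manifolds, the mass and the class of degenerations that we use.

\begin{defn}
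Let $(X,g_X)$ be closed, connected and Ricci-flat, and let $k\geq 3$. A connected manifold $M$ has \emph{end $\R^k\times X$} if it is the union of a compact set and $(\R^k\setminus B_R)\times X$, glued along their boundaries. Let $\rho$ be the radial function on $\R^k$.

A metric $g$ on $M$ is \emph{asymptotic to $\R^k\times X$} if $\Scal_g$ is integrable and $h=g-(g_{\R^k}+g_X)$ satisfies $|\nabla^ih|=O(\rho^{-\tau-i})$ for $i=0,1,2$ and some $\tau>\frac{k-2}{2}$. Its \emph{mass} is
\[
m(g)=\lim_{R\to\infty}\frac{1}{2(k-1)\Vol(\Sp^{k-1})\Vol(X)}\int_{\{\rho=R\}}({\rm div}\,h-d\,\tr\, h)(\partial_\rho).
\]
All operations here are those of the product metric.
\end{defn}

Dai's theorem \cite{Dai} states that $m(g)\geq 0$ if $X$ is simply connected Calabi--Yau, $M$ is spin and $\Scal_g\geq 0$.

For a function $\mu(\rho)$ with $2\mu<\rho^{k-2}$, put
\begin{equation}\label{eqn-Schw}
g_\mu=\frac{d\rho^2}{1-2\mu\rho^{2-k}}+\rho^2g_{\Sp^{k-1}},\qquad\text{so that}\qquad \Scal_{g_\mu}=2(k-1)\rho^{1-k}\mu' .
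\end{equation}
A constant $\mu=m$ gives the Schwarzschild metric, and $g_m+g_X$ has mass $m$. If $m<0$, then $g_m$ has a horn singularity at $\rho=0$.

By a \emph{Calabi--Yau manifold} we mean a compact connected K\"ahler manifold with trivial canonical bundle. One such manifold \emph{deforms} to another if they are linked by finitely many smooth proper families of Calabi--Yau manifolds over connected bases.

\begin{lem}\label{lem-path}
If $X$ deforms to $X'$, then any Ricci-flat K\"ahler metrics on $X$ and on $X'$ are joined, up to a diffeomorphism, by a piecewise smooth path of Ricci-flat metrics.
\end{lem}

\begin{proof}
Follow a smooth path in the base of a family. K\"ahler forms extend to nearby fibers by Kodaira--Spencer, and they form a convex set on each fiber. So there is a smooth family of K\"ahler forms along the path with prescribed endpoints. By Yau's theorem \cite{Yau} each of their classes contains a unique Ricci-flat metric. It depends smoothly on the parameter by the implicit function theorem.
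\end{proof}

\begin{defn}\label{defn-degeneration}
A \emph{degeneration} is a proper holomorphic map $t:\cX\to\Delta$ from a K\"ahler manifold to a disc, such that
\begin{enumerate}[(i)]
\item over $\Delta\setminus\{0\}$ it is a submersion with Calabi--Yau fibers $X_t$;
\item $X_0=\sum E_j$ is a reduced divisor with simple normal crossings.
\end{enumerate}
Choose a holomorphic section $\Omega$ of $K_{\cX/\Delta}$ with divisor $\sum a_jE_j$, where $\min a_j=0$. A generator of the direct image of $K_{\cX/\Delta}$ is such a section. Let $l+1$ be the largest number of components with $a_j=0$ that have a common point. The degeneration has \emph{infinite distance} if $l\geq 1$.
\end{defn}

The number $l$ is the dimension of the essential skeleton \cite{BJ}. For projective families, the condition $l\geq1$ says that $t=0$ is at infinite Weil--Petersson distance \cite{Wang}. Any projective degeneration can be put in the above form by semistable reduction.

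\begin{exam}\label{ex-ci}
Consider Calabi--Yau complete intersections of dimension $d\geq2$ and of a given multidegree in projective space. The smooth ones are simply connected and deform to one another. Single out an equation of degree at least $2$, and let $Y$ be cut out by general choices of the others. Take general forms $F,F_1,F_2$ such that $F$ and $F_1F_2$ have the degree singled out, and consider
\[
\{F_1F_2+tF=0\}\subset Y\times\Delta .
\]
For a small disc $\Delta$, this space is singular only where $F_1=F_2=F=t=0$. There it has the local form $xy+tu=0$. Blowing up the divisor $\{F_1=t=0\}$ gives a small resolution $\cX$, which is a degeneration. Its relative canonical bundle is trivial by adjunction, and $X_0$ has two components that meet. Hence $l=1$.

This includes quartic surfaces. Every Ricci-flat metric on a K3 surface is K\"ahler for some complex structure \cite{Hi}, and every K3 surface deforms to a quartic. So Theorem \ref{thm-main} covers all Ricci-flat K3 surfaces.
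\end{exam}

\section{Basic facts on fillings}\label{sec-fill}

In this section we introduce a local and a global notion of filling, and relate them. Mean curvature is always taken with respect to the outward normal, so a Euclidean ball has $H>0$.

\subsection{Gluing and surgery}
We use two standard results. The first goes back to Miao \cite{Miao}. In the form stated here it follows from \cite[Theorem 5]{BMN}; see also \cite{BaH}.

\begin{thm}\label{thm-glue}
Let $W_1$ and $W_2$ have positive scalar curvature near compact boundary components $\Sigma_1$ and $\Sigma_2$. Identify these by an isometry, and suppose that $H_1+H_2>0$. Then $W_1\cup W_2$ has a smooth metric that agrees with the given metrics outside an arbitrarily small neighborhood of the seam and has positive scalar curvature in that neighborhood.
\end{thm}

\begin{thm}[\cite{GL, SY2}]\label{thm-surgery}
Suppose that $\Scal>0$ along an embedded sphere of codimension at least $3$ with trivialized normal bundle. Then the result of surgery on the sphere has a metric that is unchanged outside a small neighborhood of the sphere and has $\Scal>0$ on the modified part. Moreover, every closed simply connected non-spin manifold of dimension at least $5$ has a metric with $\Scal>0$.
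\end{thm}

\subsection{Replaceable domains}

\begin{defn}
Let $D$ be a compact domain with smooth connected boundary in a Riemannian manifold. We call $D$ \emph{replaceable} if there are a compact orientable manifold $D'$ with $\Scal>0$ and an isometry $\partial D'\to\partial D$ under which $H_{D'}>H_D$.
\end{defn}

This property is invariant under scaling. It is also open.

\begin{lem}\label{lem-open}
Suppose that pointed Riemannian manifolds $Y_i$ converge smoothly to $Y$, and that $Y$ contains a replaceable domain. Then so does $Y_i$ for large $i$.
\end{lem}

\begin{proof}
Pull the metrics back to a neighborhood of the domain $D\subset Y$. The induced metrics $\gamma_i$ on $\partial D$ converge smoothly to the induced metric $\gamma$, and the mean curvatures converge too. In a collar of $\partial D'$, add $\chi(\gamma_i-\gamma)$ to the metric, where $\chi$ is a fixed cut-off function equal to $1$ at the boundary. The two strict inequalities persist for large $i$.
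\end{proof}

\begin{lem}\label{lem-spread}
Let $(Y,h)$ be a compact, connected, orientable and scalar flat manifold of dimension $N\geq3$ with nonempty boundary. Suppose that its interior contains a replaceable domain $D$. Then there is a compact orientable $Y'$ with $\Scal>0$, with boundary isometric to $\partial Y$, and with $H_{Y'}>H_Y$.

The same holds if $Y$ has isolated orbifold points outside $D$. In that case $Y'$ has the same orbifold points.
\end{lem}

\begin{proof}
The space $Y_0=Y\setminus{\rm int}\,D$ is connected, because $\partial D$ is. Solve
\[
\Delta w=-\eta\ \text{ in }Y_0,\qquad w=0\ \text{ on }\partial Y,\qquad w=-1\ \text{ on }\partial D .
\]
For $\eta=0$, Hopf's lemma gives $\partial_\nu w>0$ on $\partial Y$. Fix a small $\eta>0$ for which this still holds.

For small $\epsilon>0$, the metric $(1+\epsilon w)^{4/(N-2)}h$ has $\Scal>0$ on $Y_0$. On $\partial Y$ it induces the original metric, and its mean curvature is $H_Y+\frac{2(N-1)}{N-2}\epsilon\,\partial_\nu w>H_Y$. On $\partial D$ it induces $(1-\epsilon)^{4/(N-2)}$ times the original metric, and its mean curvature tends to $-H_D$ as $\epsilon\to0$.

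Scale the metric of $D'$ by the same factor. For small $\epsilon$, Theorem \ref{thm-glue} glues it to $Y_0$. The union is orientable, since the two pieces are orientable and the seam is connected.
\end{proof}

\subsection{Fillable manifolds}

\begin{defn}
A closed, connected, orientable and scalar flat manifold $(X,g)$ is \emph{fillable} if it is isometric to a boundary component of a compact orientable manifold $W$ such that
\begin{enumerate}[(i)]
\item $\Scal>0$ on $W$ and $H>0$ on $\partial W$;
\item the other boundary components, if there are any, are scalar flat.
\end{enumerate}
\end{defn}

This property is also invariant under scaling. A circle is fillable, since it bounds a small spherical cap.

\begin{lem}\label{lem-two-ways}
Let $X$ be closed, connected, orientable and scalar flat.
\begin{enumerate}[{\rm (a)}]
\item If $\dim X\geq2$ and $\R\times X$ contains a replaceable domain, then $X$ is fillable.
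\item If $X$ is fillable, there is $H_0>0$ with the following property. For all $k\geq2$ and $R>0$, the product $\Sp^{k-1}_R\times X$ is the boundary of a compact orientable manifold with $\Scal>0$ and $H\geq H_0$. In particular, $\R^k\times X$ contains a replaceable domain for every $k\geq 2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Apply Lemma \ref{lem-spread} to $Y=[-L,L]\times X$ with $L$ large.

(b) Let $H_0$ be the minimum of $H$ on $\partial W$, and start with $\Sp^{k-1}_R\times W$. For each other component $X'$ of $\partial W$, take the product of $X'$ with a $k$-dimensional hemisphere of radius $R$. This has $\Scal>0$ and totally geodesic boundary, so Theorem \ref{thm-glue} attaches it along $\Sp^{k-1}_R\times X'$. Each seam is connected, so the result is orientable. Finally, $B_R\times X\subset\R^k\times X$ is replaceable when $(k-1)/R<H_0$.
\end{proof}

The next lemma carries a filling an arbitrary distance through the moduli space. Collars along paths with constant volume form were used by Mantoulidis--Schoen \cite{MS}. In our case the slices have no positive curvature to spend, and the positivity comes from the warping factor.

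\begin{lem}\label{lem-deform}
Let $g_s$, $0\leq s\leq1$, be a smooth path of scalar flat metrics on $X^n$. If $(X,g_0)$ is fillable, then so is $(X,g_1)$.
\end{lem}

\begin{proof}
Rescale the metrics to have equal volume. By Moser's theorem we can pull them back by a path of diffeomorphisms so that they have the same volume form. Then $\dot g=\partial_sg_s$ is trace free. For $\delta,T>0$ consider
\[
G=dt^2+t^{\frac{2}{n+1}}g_{s(t)},\qquad s(t)=\delta\log\frac tT,\qquad T\leq t\leq Te^{1/\delta}.
\]
With respect to $\partial_t$, the mean curvature and the second fundamental form of the slices satisfy
\[
H=\frac{n}{(n+1)t},\qquad |A|^2=\frac{H^2}{n}+\frac{\delta^2}{4t^2}|\dot g|^2_{g_s}.
\]
The slices are scalar flat, so
\[
\Scal_G=-2\partial_tH-H^2-|A|^2=\frac1{t^2}\Big(\frac{n}{n+1}-\frac{\delta^2}{4}|\dot g|_{g_s}^2\Big).
\]
Fix $\delta$ so small that this is positive. The choice does not depend on $T$.

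Let $W$ fill $g_0$, with $H\geq H_0>0$. Multiply its metric by $T^{2/(n+1)}$. Its distinguished boundary component is now isometric to the slice $t=T$ and has $H\geq H_0T^{-1/(n+1)}$. For large $T$ this exceeds $\frac{n}{(n+1)T}$, so Theorem \ref{thm-glue} attaches the collar. The new boundary component is homothetic to $(X,g_1)$ and has $H>0$.
\end{proof}

\section{Filling collapsed Ricci-flat manifolds}\label{sec-flat}

The goal of this section is Proposition \ref{prop-collapsed}. We reach it by treating its blow-up limits, which are flat.

\subsection{Flat manifolds}
We use the theorem of Hiss--Szczepa\'nski \cite{HS}: the holonomy representation of a closed flat manifold of dimension at least $2$ is reducible over $\mathbb{Q}$. The deformations that it provides are studied in \cite{BDP}.

\begin{prop}\label{prop-closed-flat}
Every closed, connected, orientable flat manifold of positive dimension is fillable.
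\end{prop}

\begin{proof}
We use induction on the dimension $n$, starting from the circle. Let $Z=\R^n/\Lambda$ with $n\geq2$. By \cite{HS} there is a proper nonzero subspace $V$ that is invariant under the holonomy and spanned by translations in $\Lambda$. Then $\Lambda$ acts on $V\times V^\perp$ by product isometries. The translation lattice projects to a lattice in $V^\perp$, so the image of $\Lambda$ in ${\rm Isom}(V^\perp)$ is discrete. Let $\Lambda'$ be the kernel of this action.

Choose a point of $V^\perp$ whose stabilizer is $\Lambda'$. A small ball $B_\delta$ around it gives an open subset of $Z$ isometric to $Z'\times B_\delta$, where $Z'=V/\Lambda'$. The manifold $Z'$ is closed, flat and orientable, and $0<\dim Z'<n$. So it is fillable. By Lemma \ref{lem-two-ways}(b), $\R\times Z'\times V^\perp$ contains a replaceable domain.

Stretching $V^\perp$ by a factor $s\geq1$ gives a path of flat metrics $g_s$ on $Z$, and $(Z,g_s)$ contains $Z'\times B_{s\delta}$. For large $s$ the replaceable domain fits into $\R\times(Z,g_s)$. Lemmas \ref{lem-two-ways}(a) and \ref{lem-deform} finish the proof.
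\end{proof}

\begin{prop}\label{prop-open-flat}
Let $F$ be a complete, connected, orientable, noncompact flat manifold other than $\R^n$. Then $\R\times F$ contains a replaceable domain.
\end{prop}

\begin{proof}
Write $F=\R^n/\Lambda$. By Bieberbach's theorem \cite[\S5.4]{Ra}, there is a splitting $\R^n=E\times E^\perp$ in which $\gamma\in\Lambda$ acts by $(x,y)\mapsto(\gamma x,A_\gamma y)$ with $A_\gamma\in O(E^\perp)$. The action on $E$ is cocompact, and an abelian subgroup $\Lambda_0$ of finite index $q$ acts on $E$ by translations. Our hypotheses give $0<\dim E<n$.

Suppose first that the group $A(\Lambda)$ is finite. Choose $y\in E^\perp$ that is fixed by none of its nontrivial elements. For some $\delta>0$ and all $r>0$, the set $E\times B(ry,r\delta)$ projects to an open subset of $F$ isometric to $Z\times B_{r\delta}$. Here $Z=E/\ker A$ is closed, flat and orientable. Proposition \ref{prop-closed-flat} and Lemma \ref{lem-two-ways}(b) give the conclusion.

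We reduce the general case to this one. The commuting matrices $A(\Lambda_0)$ are simultaneously diagonalizable over $\C$. Choose $y\in E^\perp$ with no zero component in a diagonalizing unitary basis. Then for some $c>0$,
\begin{equation}\label{eqn-rotation}
|A_\gamma y-y|\geq c\,\|A_\gamma-I\|\qquad\text{for all }\gamma\in\Lambda_0 .
\end{equation}
Let $x_r\in F$ be the image of $(0,ry)$, and let $\iota_r$ be the injectivity radius there. Since $O(E^\perp)$ is compact, there are nontrivial $\gamma\in\Lambda_0$ with $A_\gamma$ as close to $I$ as we like. Hence $\iota_r/r\to0$ as $r\to\infty$.

Divide distances by $\iota_r$ and base $F$ at $x_r$. Along a sequence $r\to\infty$, these manifolds converge smoothly to a flat manifold $F_\infty=\R^n/\Lambda_\infty$, and the deck groups converge to $\Lambda_\infty$. The limit is orientable and noncompact, and its injectivity radius at the base point is $1$.

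By \eqref{eqn-rotation}, an element of $\Lambda_0$ that moves $(0,ry)$ by $O(\iota_r)$ has $\|A_\gamma-I\|=O(\iota_r/r)$. So limits of elements of $\Lambda_0$ are translations. Among any $q+1$ elements of $\Lambda$, two lie in the same coset of $\Lambda_0$. It follows that among any $q+1$ elements of $\Lambda_\infty$, two have the same linear part. The first case therefore applies to $F_\infty$, and Lemma \ref{lem-open} gives the result for $F$.
\end{proof}

\subsection{Ricci-flat manifolds}

\begin{prop}\label{prop-collapsed}
For each $n\geq2$ there is $\epsilon(n)>0$ such that every closed, connected, orientable Ricci-flat $n$-manifold with a ball satisfying \eqref{eqn-collapse} is fillable.
\end{prop}

\begin{proof}
If not, there are such manifolds $X_i$ that are not fillable, with $|\Rm|\leq1$ on $B(x_i,1)$ and $\Vol\,B(x_i,1)\to0$. By volume comparison, the injectivity radius $\iota_i$ at $x_i$ tends to $0$. Divide distances by $\iota_i$. The injectivity radius at $x_i$ becomes $1$, and $|\Rm|\leq\iota_i^2$ on a ball of radius $1/\iota_i$.

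By \cite{CGT}, Cheeger--Gromov compactness and elliptic regularity for Einstein metrics, a subsequence converges smoothly to a complete orientable flat manifold $F$. For large $i$ there is a geodesic loop of length $2$ at $x_i$. So $F$ has such a loop, and $F\neq\R^n$.

If $F$ is compact, then $X_i$ is diffeomorphic to $F$ for large $i$. Bochner's theorem on a torus cover shows that $X_i$ is flat, which contradicts Proposition \ref{prop-closed-flat}. If $F$ is noncompact, then $\R\times X_i$ contains a replaceable domain for large $i$, by Proposition \ref{prop-open-flat} and Lemma \ref{lem-open}. This contradicts Lemma \ref{lem-two-ways}(a).
\end{proof}

\section{Analysis on degenerating Calabi--Yau manifolds}\label{sec-CY}

In this section we prove Theorem \ref{thm-degeneration}. The letters $C$ and $c$ denote positive constants that are uniform along the sequence or family under consideration.

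\subsection{Cylindrical charts}
For $1\leq l\leq d$, let
\[
\cC=(\C/2\pi\sqrt{-1}\,\Z)^l\times\C^{d-l},
\]
with coordinates $\xi_1,\dots,\xi_d$ and the standard flat metric $g_0$. As a Riemannian manifold, $\cC=T^l\times\R^{2d-l}$. Let $\xi'$ be the projection to $\R^{2d-l}$, and put $\cC_r=\{|\xi'|<r\}$. Averages over subsets of $\cC$ are taken with respect to $g_0$.

\begin{prop}\label{prop-chart}
Let $(X_i,g_i)$ be closed connected Ricci-flat K\"ahler manifolds of complex dimension $d$. Let $r_i\to\infty$, and let $\phi_i:\cC_{r_i}\to X_i$ be holomorphic embeddings. Write $g_i$ also for $\phi_i^*g_i$, and suppose that
\begin{equation}\label{eqn-chart}
c\leq\frac{\det g_i}{\det g_0}\leq C,\qquad \int_{\cC_{r_i}}\big(\tr_{g_0}g_i+\tr_{g_i}g_0\big)\leq C\,\Vol_{g_0}(\cC_{r_i}).
\end{equation}
Then there are points $x_i$ such that a subsequence of $(X_i,g_i,x_i)$ converges smoothly to a complete flat manifold whose balls of radius $R$ have volume $O(R^{2d-l})$.
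\end{prop}

\begin{proof}
Put $N=2d$. In the first two steps we drop the index $i$ and write $V=\Vol_{g_0}(\cC_r)$. By \eqref{eqn-chart}, the two volume forms on $\cC_r$ are comparable.

\emph{Step 1. Smoothing the coordinates.}
Let $\chi$ be a fixed cut-off function, supported in the open unit ball of $\R^{2d-l}$ and equal to $1$ on the ball of radius $\frac12$. For $1\leq j\leq d$ put
\[
F_j=\chi(\xi'/r)\,{\rm Re}\,\xi_j ,
\]
and extend it by zero to a smooth function on $X$. Its first and second derivatives in the coordinates $\xi$ are bounded by $C$ and $C/r$. On a K\"ahler manifold the Laplacian has no first order terms in holomorphic coordinates. Therefore $|\nabla F_j|^2\leq C\,\tr_gg_0$ and $|\Delta F_j|\leq Cr^{-1}\tr_gg_0$, and so
\[
\int_X|\nabla F_j|^2\leq CV,\qquad \int_X|\Delta F_j|\leq Cr^{-1}V .
\]
Let $v_j=e^{r\Delta}F_j$. Bochner's formula and the spectral theorem give
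\begin{equation}\label{eqn-hessian}
\int_X|\nabla^2v_j|^2=\int_X(\Delta v_j)^2\leq r^{-1}\int_X|\nabla F_j|^2\leq Cr^{-1}V .
\end{equation}

Let $p=p_\sigma(\cdot,y)$ be the heat kernel of $X$. The Li--Yau inequality \cite{LY} reads
\[
\frac{|\nabla p|^2}{p}-\partial_\sigma p\leq \frac{N}{2\sigma}\,p .
\]
Integrating it and using the Cauchy--Schwarz inequality, we get $\int_X|\nabla p|\leq(N/2\sigma)^{1/2}$. Since $v_j-F_j=\int_0^re^{\sigma\Delta}\Delta F_j\,d\sigma$, it follows that
\begin{equation}\label{eqn-gradient}
\int_X|\nabla(v_j-F_j)|\leq Cr^{1/2}\int_X|\Delta F_j|\leq Cr^{-1/2}V .
\end{equation}

\emph{Step 2. The metric is almost constant on large pieces of the chart.}
Fix a finite set of vectors $a\in\C^d$ such that a Hermitian form on $\C^d$ is determined by its values on them. For each such $a$ put
\[
\beta_a=\Big|\sum_j a_j\,d\xi_j\Big|_g,\qquad b_a=2\Big|\sum_j a_j\,\partial v_j\Big|_g .
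\]
On $\cC_{r/2}$ we have $2\partial F_j=d\xi_j$, so $|\beta_a-b_a|\leq C\sum_j|\nabla(v_j-F_j)|$. Since $g$ is K\"ahler, Kato's inequality gives
\[
|db_a|_{g_0}\leq(\tr_{g_0}g)^{1/2}|db_a|_g\leq C(\tr_{g_0}g)^{1/2}\sum_j|\nabla^2v_j| .
\]
By \eqref{eqn-chart}, \eqref{eqn-hessian} and \eqref{eqn-gradient}, the function
\[
f=\tr_{g_0}g+\tr_gg_0+r^{1/2}\sum_a\big(|\beta_a-b_a|+|db_a|_{g_0}\big)
\]
has average at most $C$ over $\cC_{r/2}$.

Integrate $f$ over $T^l$ and apply the weak type Hardy--Littlewood inequality on $\R^{2d-l}$. This gives a point $\xi'_*$ with $|\xi'_*|<r/4$ such that the average of $f$ over $\{|\xi'-\xi'_*|<R\}$ is at most $C$ for every $R\leq r/4$. Translate so that $\xi_*'=0$.

Now let $i\to\infty$. For each fixed $R$, both $\beta_a-b_a$ and $db_a$ tend to $0$ in $L^1(\cC_R)$, while $\beta_a^2\leq C\,\tr_{g}g_0$ stays bounded in $L^1(\cC_R)$. By the Poincar\'e inequality, along a subsequence each $\beta_a$ converges in $L^1_{loc}(\cC)$ to a constant. So the inverse matrices of the $g_i$ converge locally in measure to a constant Hermitian matrix. This matrix is positive definite by the determinant bound.

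Hence $g_i$ converges locally in measure to a translation invariant metric $g_\infty$ on $\cC$. Let $d_\infty$ and $\mu_\infty$ be its distance and its volume measure. The volume densities are bounded, so they converge in $L^1_{loc}$. Put
\[
e_i=(\|d\phi_i\|-1)_+ ,
\]
where the operator norm is taken with respect to $g_\infty$ and $g_i$. Then $e_i\to0$ locally in measure. Also $e_i$ is bounded in $L^2_{loc}$, because $e_i^2\leq C\,\tr_{g_0}g_i$. Therefore $e_i\to0$ in $L^1_{loc}$.

\emph{Step 3. A limit map.}
For $p,q\in\cC_R$ put
\[
E_i(p,q)=\big(d_{g_i}(\phi_i(p),\phi_i(q))-d_\infty(p,q)\big)_+ .
\]
This is at most the integral of $e_i$ along a minimizing $g_\infty$-geodesic from $p$ to $q$. The segment inequality \cite{CC1} on the flat manifold $\cC$ shows that $E_i\to0$ in $L^1(\cC_R\times\cC_R)$.

By Chebyshev's inequality there are $\delta_i\to0$ and sets $G_i\subset\cC_R$ with $\mu_\infty(\cC_R\setminus G_i)\leq\delta_i$ and with the following property. For each $p\in G_i$, we have $E_i(p,\cdot)\leq\delta_i$ outside a set of measure $\delta_i$. Given $p,p'\in G_i$, we can thus find $q$ at distance $o(1)$ from $p$ with $E_i(p,q)\leq\delta_i$ and $E_i(p',q)\leq\delta_i$. The triangle inequality gives
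\begin{equation}\label{eqn-almost-Lip}
d_{g_i}(\phi_i(p),\phi_i(p'))\leq d_\infty(p,p')+o(1)\qquad\text{uniformly for }p,p'\in G_i .
\end{equation}
Letting $R$ grow slowly with $i$, we obtain sets $G_i$ that satisfy \eqref{eqn-almost-Lip} and have $\mu_\infty(K\setminus G_i)\to0$ for every compact $K\subset\cC$.

Choose $p_i\in G_i$ with $p_i\to0$, and put $x_i=\phi_i(p_i)$. Along a subsequence, $(X_i,x_i)$ has a pointed Gromov--Hausdorff limit $Y$. By \eqref{eqn-almost-Lip} and the Arzel\`a--Ascoli argument, we may also assume that the maps $\phi_i|_{G_i}$ converge to a $1$-Lipschitz map $\Phi:(\cC,g_\infty)\to Y$.

For compact $K$, the set $\phi_i(K\cap G_i)$ has volume tending to $\mu_\infty(K)$, since $\phi_i$ is injective. In particular the sequence $(X_i,x_i)$ is noncollapsed. Its volume measures then converge to the Hausdorff measure $\cH^N$ of $Y$ \cite{Co, CC2}. The sets $\phi_i(K\cap G_i)$ accumulate only on $\Phi(K)$, so
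\begin{equation}\label{eqn-volume}
\cH^N(\Phi(K))\geq\mu_\infty(K).
\end{equation}

\emph{Step 4. The limit is flat.}
Let $\iota$ be the injectivity radius of $g_\infty$. Apply \eqref{eqn-volume} to a closed ball $K=\bar B(p,\sigma)$ with $\sigma<\iota$. Its image lies in $\bar B(\Phi(p),\sigma)$. By Bishop's inequality, the measure of the latter ball is at most the Euclidean value $\mu_\infty(K)$. So equality holds, and the compact set $\Phi(K)$ has full measure in that ball.

Nonempty open subsets of $Y$ have positive measure. Hence $\Phi(\bar B(p,\sigma))=\bar B(\Phi(p),\sigma)$. Repeating this along geodesics of $Y$ gives
\begin{equation}\label{eqn-onto}
\Phi(\bar B(p,R))=\bar B(\Phi(p),R)\qquad\text{for all }p\in\cC\text{ and }R>0 .
\end{equation}

Thus $\Phi$ is onto, and every point of $Y$ is the center of a ball of Euclidean volume. By Colding's theorem on almost maximal volume \cite{Co}, $Y$ is locally isometric to $\R^N$. Since the $X_i$ are Einstein, the convergence is smooth by Anderson's theorem \cite{An}, see also \cite[\S7]{CC2}. Finally, $\Phi$ is $1$-Lipschitz, so \eqref{eqn-onto} gives
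\[
\cH^N(\bar B(\Phi(p),R))\leq\mu_\infty(\bar B(p,R))=O(R^{N-l}). \qedhere
\]
\end{proof}

\subsection{Charts in a degeneration}
We now verify \eqref{eqn-chart}. The volume asymptotics below are standard \cite{BJ}. The idea of bounding the traces by means of a reference form in a fixed cohomology class is due to Li--Tosatti \cite{LT}.

\begin{proof}[Proof of Theorem \ref{thm-degeneration}]
Shrink $\Delta$ and put $s=\big|\log|t|\big|$. Let $\omega_t$ be the K\"ahler form of $g_t$. Let $\Omega$, $a_j$ and $l\geq1$ be as in Definition \ref{defn-degeneration}.

Consider a point of $X_0$ that lies on exactly $p+1$ components, say $E_0,\dots,E_p$. Near it there are coordinates $(z_0,\dots,z_p,w)$ in which $t=z_0\cdots z_p$ and
\[
\Omega|_{X_t}=(\text{unit})\cdot\prod_{j=0}^pz_j^{a_j}\;d\log z_1\wedge\cdots\wedge d\log z_p\wedge dw_1\wedge\cdots\wedge dw_{d-p}.
\]
On $X_t$ the variables $-\log|z_j|$ are bounded below and have sum $s$. At most $l+1$ of the exponents vanish. So the integral of $|\Omega\wedge\bar\Omega|$ over the part of $X_t$ in this chart is $O(s^l)$.

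Fix a point that lies on $l+1$ components with $a_j=0$ and on no other component. A general point of such an intersection will do. In its chart the integral is at least $cs^l$. The total volume of $\omega_t$ does not depend on $t$, and $\omega_t^d$ is a constant multiple of $|\Omega\wedge\bar\Omega|$ on $X_t$. Hence
\begin{equation}\label{eqn-MA}
c\,s^{-l}|\Omega\wedge\bar\Omega|\leq\omega_t^d\leq C\,s^{-l}|\Omega\wedge\bar\Omega| .
\end{equation}

In the chart of this point, fix a small $\delta>0$. For large $s$, define $U_t\subset X_t$ by
\[
\frac{s}{4l}<-\log|z_j|<\frac{s}{2l}\quad(1\leq j\leq l),\qquad |w|<\delta .
\]
The functions $\xi_j=\log z_j$ for $j\leq l$ and $\xi_{l+j}=s^{1/2}w_j$ identify $U_t$ with a domain in $\cC$. Its $g_0$-volume is comparable to $s^d$. By \eqref{eqn-MA}, the volume forms of $g=sg_t$ and $g_0$ are comparable on $U_t$. This is the first condition in \eqref{eqn-chart}.

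For each component $E_j$, let $\sigma_j$ be a defining section of $\mathcal O(E_j)$. Choose a Hermitian metric with $|\sigma_j|\leq1$, and put $u_j=-\log|\sigma_j|^2$. On $X_t$ we have $\sum u_j=2s+O(1)$, so $0\leq u_j\leq Cs$. The form $\sqrt{-1}\,\partial\bar\partial u_j$ extends smoothly to $\cX$, so it is at least $-C\omega$. For a large constant $A$ independent of $t$, we therefore have on $X_t$
\[
\omega_t':=A\omega+\sum_j\sqrt{-1}\,\partial\bar\partial\Big(\frac{u_j^2}{2s}\Big)\ \geq\ \omega+\frac1s\sum_j\sqrt{-1}\,\partial u_j\wedge\bar\partial u_j .
\]
In our chart, $\partial u_j+d\log z_j$ is a smooth form on $\cX$ for $1\le j\leq l$. It follows that the K\"ahler form $\omega_0$ of $g_0$ satisfies $\omega_0\leq Cs\,\omega_t'$ on $U_t$. The form $\omega_t'$ is positive on all of $X_t$, and $[\omega'_t]=A[\omega_t]$. Hence
\begin{align*}
\int_{U_t}\big(\omega_0\wedge(s\omega_t)^{d-1}+\omega_0^{d-1}\wedge s\omega_t\big)
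&\leq Cs^d\int_{X_t}\big(\omega_t'\wedge\omega_t^{d-1}+(\omega_t')^{d-1}\wedge\omega_t\big)\\
&\leq Cs^d .
\end{align*}
In other words, $\tr_gg_0+\tr_{g_0}g$ has average at most $C$ over $U_t$.

Put $r=\delta s^{1/2}$. The domain $U_t$ has width comparable to $s$ in the directions ${\rm Re}\,\xi_j$, $j\le l$. So it contains disjoint translates of $\cC_r$ that occupy a definite fraction of its volume. The second condition in \eqref{eqn-chart} holds on at least one of them. Proposition \ref{prop-chart} now gives the theorem.
\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

In this section we turn a filling of $X$ into metrics of arbitrary mass.

\begin{prop}\label{prop-mass}
Let $(X^n,g_X)$ be Ricci-flat and fillable, with $n\geq2$. Let $k\geq3$, and let $M$ be a simply connected non-spin manifold with end $\R^k\times X$. Then for every $m\in\R$, $M$ has a smooth complete metric with $\Scal\geq0$ that equals $g_m+g_X$ outside a compact set.
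\end{prop}

\begin{proof}
We first construct such a metric on some orientable manifold. For large $R$, choose a smooth function $\mu$ on $[R,\infty)$ with
\[
\mu(R)=m-1,\qquad \mu'>0\ \text{ on }[R,2R),\qquad \mu=m\ \text{ on }[2R,\infty).
\]
By \eqref{eqn-Schw}, the metric $g_\mu+g_X$ on $\{\rho\geq R\}$ has $\Scal\geq0$, with strict inequality for $\rho<2R$. Its boundary is $\Sp^{k-1}_R\times X$, with mean curvature
\[
-\frac{k-1}{R}\sqrt{1-2(m-1)R^{2-k}} .
\]
This tends to $0$ as $R\to\infty$, while the constant $H_0$ of Lemma \ref{lem-two-ways}(b) does not depend on $R$. So for large $R$, Theorem \ref{thm-glue} attaches the filling given by that lemma.

We obtain a complete orientable manifold $Q_1\cup\{\rho\geq2R\}$. Here $Q_1$ is compact, $\Scal>0$ in the interior of $Q_1$, and the metric is $g_m+g_X$ on $\{\rho\geq2R\}$.

It remains to change the topology. We follow Gromov--Lawson \cite{GL}. Write $M=Q\cup\{\rho\geq2R\}$ and $N=n+k\geq5$. Orient $Q$ and $Q_1$ compatibly along their common boundary.

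The closed manifold $Q\cup(-Q_1)$ is oriented bordant to a simply connected non-spin manifold $P$. Indeed, we can kill the fundamental group by surgery, and then take the connected sum with the nontrivial $\Sp^{N-2}$-bundle over $\Sp^2$, which bounds. By Theorem \ref{thm-surgery}, $P$ has a metric with $\Scal>0$. So there is an oriented cobordism $V$ from $Q_1\sqcup P$ to $Q$ that is a product over $\partial Q$.

By surgeries in its interior, make $V$ connected and simply connected. The kernel of $w_2:\pi_2(V)\to\Z_2$ is generated by finitely many embedded spheres with trivial normal bundle. After surgery on these, $w_2$ is injective on $\pi_2(V)$. Since $Q$ is simply connected and not spin, $w_2$ is nonzero on $\pi_2(Q)$. Hence $\pi_2(Q)\to\pi_2(V)$ is onto, and the pair $(V,Q)$ is $2$-connected.

As $\dim V\geq6$, the cobordism has a handle decomposition relative to $Q$ with no handles of index at most $2$ \cite{Wall}. Reading it backwards, we see that $Q$ is obtained from $Q_1\sqcup P$ by surgeries of codimension at least $3$ in the interior. The scalar curvature is positive there. Theorem \ref{thm-surgery} gives a metric on $Q$ that has $\Scal>0$ in the interior and is unchanged near $\partial Q$. Together with the end, this is the required metric on $M$.
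\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-criterion}]
The metric satisfying \eqref{eqn-collapse} is fillable by Proposition \ref{prop-collapsed}. So $g_X$ is fillable, by Lemma \ref{lem-deform} applied to each smooth piece of the path. Now apply Proposition \ref{prop-mass}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Part (i) is Dai's theorem \cite{Dai}. For (ii), let $Y$ be the flat limit given by Theorem \ref{thm-degeneration}. Choose $R$ so large that the ball of radius $R$ about the base point of $Y$ has volume less than $\epsilon(2d)R^{2d}$. For large $i$, the ball $B(x_i,R)$ of the rescaled metric on $X_{t_i}$ satisfies \eqref{eqn-collapse}. By Lemma \ref{lem-path}, a piecewise smooth path of Ricci-flat metrics joins $g_X$ to this metric, up to a diffeomorphism. Theorem \ref{thm-criterion} completes the proof.
\end{proof}

\section{Negative mass on ALE manifolds with a conical singularity}\label{sec-ALE}

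In this last section we apply the same fillings to flat cones. Conical singularities are understood as in \cite{DSW}. An isolated orbifold point of a smooth orbifold metric is one, as normal coordinates show.

\begin{proof}[Proof of Theorem \ref{thm-ALE}]
We claim that the smooth part of $\R^n/\Gamma$ contains a replaceable domain when $|\Gamma|$ is large. Suppose that this fails for groups $\Gamma_i$ with $|\Gamma_i|\to\infty$. Choose $x_i\in\Sp^{n-1}/\Gamma_i$. The injectivity radius $\iota_i$ at $x_i$ tends to $0$.

Divide distances by $\iota_i$. As in Proposition \ref{prop-collapsed}, a subsequence of the cross sections converges smoothly to a complete orientable flat manifold $F\neq\R^{n-1}$. It is noncompact, because the cross sections have finite fundamental group. The cones, rescaled in the same way and based at $x_i$, converge smoothly to $\R\times F$. Proposition \ref{prop-open-flat} and Lemma \ref{lem-open} give a contradiction, and the claim follows.

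Now take $L$ so large that the replaceable domain lies in the interior of $Y=\{\rho\leq L\}/\Gamma$. Lemma \ref{lem-spread} gives a compact orbifold $Y'$ with $\Scal>0$ and one orbifold point. Its boundary is $\Sp^{n-1}_L/\Gamma$ and has $H>(n-1)/L$.

Choose a smooth negative function $\mu$ on $[L,\infty)$ with $\mu'>0$ on $[L,2L)$ and with $\mu$ equal to a constant $m<0$ on $[2L,\infty)$. Consider the metric \eqref{eqn-Schw}, with $k=n$, on $\{\rho\geq L\}/\Gamma$. As $\mu(L)\to0$, the mean curvature of its boundary tends to $-(n-1)/L$. So if $|\mu(L)|$ is small enough, Theorem \ref{thm-glue} attaches it to $Y'$. The result has $\Scal\geq0$ and one conical singularity. Outside a compact set it is the quotient by $\Gamma$ of the Schwarzschild metric of mass $m<0$.
\end{proof}

\end{document}
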